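\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,times,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\bd}{\mathbf d}
\newcommand{\bn}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{The limiting distribution of the shifted prime divisor function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega^*(n)$ be the number of primes $p$ with $p-1\mid n$, and let $\delta_k$ be the density of the integers with $\omega^*(n)=k$. We prove that
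$$
\sum_{k>y}\left|\delta_k-\frac{1}{(\log4-1)k^2}\right|=o\Big(\frac1y\Big),
$$
which determines $\delta_k$ asymptotically for almost all $k$. We also show that the number of $n\leq x$ with $\omega^*(n)\geq y$ is asymptotic to $x/((\log4-1)y)$ for large $y$, up to a Gaussian transition at $y=(\log x)^{\log4-1}$. Both problems go back to Fan and Pomerance. The proofs combine a recent estimate of Hughes for primes with renewal theory and a multiscale smoothing argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $\omega(n)$ be the number of prime divisors of $n$. Its distribution is known in detail: the Erd\H os--Kac theorem gives the limit law, and the theorems of Sathe and Selberg count the integers in each level set. We take up the same two questions for the shifted prime divisor function
$$
\omega^*(n)=\#\{p \text{ prime}: p-1\mid n\},
$$
introduced by Prachar \cite{Pr}. For even $n$, it is the number of primes dividing the denominator of the Bernoulli number $B_n$. Its average over $n\leq x$ is $\log\log x+O(1)$, whereas
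\begin{equation}\label{moments}
\sum_{n\leq x}\omega^*(n)^k\asymp x(\log x)^{2^k-k-1}
\end{equation}
for each integer $k\geq2$. This is due to Murty and Murty \cite{MM} and Ding \cite{Ding} for $k=2$, to Fan and Pomerance \cite{FP} for $k=3$, and to Gabdullin \cite{Gab} in general. Ding and Fan \cite{DF} obtained asymptotic formulas under the Elliott--Halberstam conjecture.

These moments are dominated by a set of density zero, and much less has been known about the distribution itself. Fan and Pomerance \cite{FP} proved that each level set $\{n:\omega^*(n)=k\}$ has a positive density $\delta_k$ and that $\sum_k\delta_k=1$, and they asked for asymptotic estimates for $\delta_k$. For
$$
N(x,y)=\#\{n\leq x:\omega^*(n)\geq y\}
$$
and large $y$, they showed that
$$
\left\lfloor\frac{x}{y^{C\log\log y}}\right\rfloor\leq N(x,y)\ll\frac{x\log y}{y}.
$$
Gabdullin \cite[Section 5]{Gab} improved the upper bound when $y$ exceeds roughly $\log x$. He also proved nearly matching lower bounds for some unspecified values of $y$ depending on $x$. These results leave open even whether $\sum_{k>y}\delta_k$ decays like a power of $y$.

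Our main result is a local limit theorem. Throughout the paper,
$$
\alpha=\log4-1=0.38629\ldots.
$$

\begin{theorem}\label{th1}
As $y\to\infty$,
$$
\sum_{k>y}\left|\delta_k-\frac1{\alpha k^2}\right|=o\Big(\frac1y\Big).
$$
In particular, $\sum_{k>y}\delta_k\sim1/(\alpha y)$, and $\delta_k\sim1/(\alpha k^2)$ as $k\to\infty$ through a set of natural density one.
\end{theorem}

We expect that $\delta_k\sim1/(\alpha k^2)$ without exceptions, but we do not prove this. The next theorem shows exactly how far the tail law persists among the integers up to $x$. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{th2}
If $x$ and $y$ tend to infinity in any manner, then
$$
N(x,y)=\frac{x}{\alpha y}\left\{\Phi\left(\frac{\alpha\log\log x-\log y}{(\log2)\sqrt{2\log\log x}}\right)+o(1)\right\}.
$$
In particular, for fixed $\e>0$ we have $N(x,y)\sim x/(\alpha y)$ if $y\to\infty$ and $y\leq(\log x)^{\alpha-\e}$.
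\end{theorem}

Beyond the transition, the method gives the correct power of $\log x$.

\begin{theorem}\label{th3}
Fix $\beta>\alpha$ and put $\lambda=(1+\beta)/\log2$. Then
$$
N\big(x,(\log x)^\beta\big)=x(\log x)^{-(\lambda\log\lambda-\lambda+1)+o(1)}.
$$
\end{theorem}

The only input that is not classical is Theorem 12 of a recent preprint of Hughes \cite{Hug}, stated below as Theorem \ref{hughes}. It builds on the method of OpenAI \cite{OAI} and of L\"u, Wang and Wu \cite{LWW}. We use it to show that the events ``$d+1$ is prime'', for the divisors $d$ of one random integer, are nearly independent. The tail then comes from the renewal theory of Kesten \cite{Kes} and Goldie \cite{Gol}. To reach individual values of $k$, we show that the distribution is smooth at every dyadic scale, with summable errors. This way of organizing the argument is borrowed from work on Bernoulli convolutions \cite{Var}, \cite{Kit}.

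Section \ref{sec2} gives an outline and the arithmetic tools. Sections \ref{sec3} and \ref{sec4} set up a random model and compare $\omega^*$ with its expected value, whose tail is found in Section \ref{sec5}. Theorem \ref{th1} is proved in Section \ref{sec6}, and Theorems \ref{th2} and \ref{th3} in Section \ref{sec7}.

\section{Outline and notation}\label{sec2}

The letter $p$ denotes a prime, $\tau$ is the divisor function, $\gamma$ is Euler's constant, and $\log_2$, $\log_3$ are iterated logarithms. In an error term, $A$ is an arbitrarily large fixed number. Implied constants may depend on parameters declared to be fixed. We write $(Z)_j=Z(Z-1)\cdots(Z-j+1)$. For an integer $t$, put $z_t=\exp(e^t)$ and let $\mathcal C_t$ be the set of primes in $(z_{t-1},z_t]$.

Let $\varpi(d)=1$ if $d+1$ is prime, and $\varpi(d)=0$ otherwise. Given the prime factors of $d\geq2$, the natural prediction for $\varpi(d)$ is
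$$
\sigma(d)=\frac{\Sg(d)}{\log d},\qquad \Sg(d)=\prod_{p\mid d}\frac p{p-1}\prod_{p\nmid d}\left(1-\frac1{(p-1)^2}\right).
$$
Note that $\Sg(d)=0$ for odd $d$, and $1\leq\Sg(d)\ll\log_2(3d)$ for even $d$.

We first describe the argument informally. If $n$ has $j$ prime factors up to $z_t$, then its divisors with largest prime factor in $\mathcal C_t$ should contribute about $Y_t=2^je^{-t}$ to $\omega^*(n)$. For random $n$, the sequence $Y_t$ is a martingale tending to zero, and it reaches a large level $y$ with probability about $1/y$. When this happens, $\log Y_t$ rises with slope $\alpha$ until time $\alpha^{-1}\log y$, and then falls with slope $\log2-1$.

The rise determines the tail, and the fall gives the local law. On the way down, $Y_t$ passes through every scale between $y$ and $1$. When $Y_t$ is somewhat larger than $r$, varying the next prime factor of $n$ smooths the distribution of $\omega^*(n)$ at scale $r$. When $Y_t$ has dropped to a large constant, the number of shifted prime divisors still to come is nearly a mixed Poisson variable, and this smooths the distribution at scale $1$.

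We now state the result of Hughes. Let $D$ be large, $L=\log D$, and $w_i=(8e^6)^{i-1}L^{1/1000}$. For each $i\geq1$ with $e^6w_i\leq L^{1/4}$, the set of primes with $w_i<\log p\leq e^6w_i$ is called a \emph{band at scale $D$}. In terms of $\log_2p$, the bands are intervals of length $6$ separated by gaps of length $\log8$. Put
$$
\Lambda_w(n)=\prod_{p\leq w}\frac p{p-1}\one_{p\nmid n}.
$$

\begin{theorem}[Hughes]\label{hughes}
For every $A>0$ there are a positive integer $K$ and a number $B$ with the following property. Choose $K$ distinct bands at scale $D$, and let $\mathcal A$ be the set of products of one prime from each. Let $\xi(a)=\prod_{p\mid a}\xi(p)$ with $|\xi(p)|\leq1$, and let $L^B\leq w\leq\exp(L^{1/2})$. Then, uniformly in the bands, $\xi$ and $w$,
$$
\sum_h\bigg|\sum_{\substack{a\in\mathcal A\\D<ah+1\leq2D}}\xi(a)\big(\Lambda(ah+1)-\Lambda_w(ah+1)\big)\bigg|\ll_A DL^{-A}.
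$$
\end{theorem}

\begin{proof}
This is \cite[Theorem 12]{Hug} with $c=e^6$, $\vartheta=1/4$, $\kappa=1/1000$ and $\nu=-1$.
\end{proof}

\begin{cor}\label{input}
For every $A>0$ there is $K$ with the following property. Suppose that $\mathcal C_{s_1},\ldots,\mathcal C_{s_K}$ are contained in $K$ distinct bands at scale $D$, and let $\mathcal A$ be the set of products of one prime from each $\mathcal C_{s_i}$. Then
$$
\sum_h\bigg|\sum_{\substack{a\in\mathcal A\\D<ah+1\leq2D}}\frac{\varpi(ah)-\sigma(ah)}{ah}\bigg|\ll_A L^{-A}.
$$
\end{cor}

\begin{proof}
Take $w=L^{\max(B,A+4)}$. A smooth cutoff and Fourier inversion in $\log d$ give
$$
\frac1{d\log(d+1)}=\int_{\mathbb R}\psi(v)d^{iv}\,dv\quad(D-1\leq d\leq2D),\qquad\int_{\mathbb R}|\psi|\ll\frac1D.
$$
Apply Theorem \ref{hughes} with $\xi(p)=p^{iv}$ on the sets $\mathcal C_{s_i}$ and $\xi(p)=0$ elsewhere. Proper prime powers contribute $O(D^{-1/3})$. We may therefore replace $\varpi(d)$ by $\Lambda_w(d+1)/\log(d+1)$.

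Write $a=pa'$ with $p\in\mathcal C_{s_1}$, and fix $a'$ and $h$. Put $g=a'h$ and $P=(D-1)/g$. Then $p$ runs over a subinterval of $(P,3P]$, and we may assume that $\log P\gg L^{1/1000}$. For any interval $J\subseteq(P,3P]$, the fundamental lemma of the sieve at level $P^{1/3}$ and the Bombieri--Vinogradov theorem give
$$
\sum_{p\in J}\Lambda_w(gp+1)=\sum_{p\in J}\Sg_w(g)+O(PL^{-A-2})
$$
uniformly in $g$. Here $\Sg_w$ is the product defining $\Sg$, restricted to primes up to $w$; for odd $g$ both sums vanish. Moreover, $\Sg(gp)=\Sg_w(g)(1+O(L/w))$. By partial summation, the pair $(a',h)$ contributes $O(L^{-A-2}/g)$. The claim follows since $\sum1/a'\ll1$ and $\sum_{h\leq2D}1/h\ll L$.
\end{proof}

We also need the upper bound sieve \cite[Theorem 2.3]{HR}. Fix $r\geq1$. If $b_1,\ldots,b_r\leq B$ are distinct positive integers, $B\geq16$ and $P\geq2$, then
\begin{equation}\label{sieve}
\sum_{p\leq P}\prod_{i=1}^r\varpi(b_ip)\ll\frac{P(\log_2B)^r}{(\log P)^{r+1}},\qquad
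\sum_{p>P}\frac1p\prod_{i=1}^r\varpi(b_ip)\ll\left(\frac{\log_2B}{\log P}\right)^r.
\end{equation}
Indeed, the singular series is $\ll(\Delta/\varphi(\Delta))^r$ with $\Delta=\prod_ib_i\prod_{i<j}|b_i-b_j|$. The second bound follows from the first by partial summation.

\section{The random model}\label{sec3}

Let $\bn=\prod_pp^{j_p}$ be a formal product with independent exponents satisfying $\P(j_p\geq j)=p^{-j}$. Let $\omega_t^*(n)$ count the shifted prime divisors of $n$ that have no prime factor above $z_t$. For fixed $t$, the set $\{n:\omega_t^*(n)=k\}$ has density $\P(\omega_t^*(\bn)=k)$. By \cite[Theorem 2]{EW}, the upper density of the $n$ with $\omega_t^*(n)\neq\omega^*(n)$ tends to $0$ as $t\to\infty$. Hence
\begin{equation}\label{delta}
\delta_k=\P(\omega^*(\bn)=k).
\end{equation}

From now on $y$ is large, and
$$
T=\frac{\log y}{\alpha},\qquad t_0=\lceil T^{1/3}\rceil,\qquad s_0=\lfloor T/2\rfloor,\qquad t_*=\lfloor20T\rfloor.
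$$
Note that $y^{2.58}<e^T<y^{2.59}$. We keep $m=\prod_{p\leq z_{t_0}}p^{j_p}$, and we generate the larger primes from a Poisson process.

Let $N_t$ ($t>t_0$) be Poisson variables of mean $1$, and let $u_{t,i}$ ($1\leq i\leq N_t$) be uniform on $(t-1,t]$, with all choices independent of each other and of $m$. The points $u_{t,i}$ form a Poisson process of intensity $1$ on $(t_0,\infty)$. Put $V_t=\sum_{p\in\mathcal C_t}1/p$. Divide $(t-1,t]$ into consecutive intervals of lengths $1/(pV_t)$, with $p\in\mathcal C_t$ in increasing order, and let $p(u)$ be the prime whose interval contains $u$. The prime number theorem with the classical error term gives
\begin{equation}\label{pnt}
\sum_{t>t_0}|V_t-1|\ll y^{-A},\qquad\log_2p(u)=u+O(y^{-A}).
\end{equation}
The numbers of points with $p(u)=p$ are independent Poisson variables of means $1/(pV_t)$. The law of each is within $O(p^{-2}+|V_t-1|/p)$ of the law of $j_p$ in total variation. We may thus couple the two models so that, outside an event of probability $O(y^{-A})$, the primes $p(u_{t,i})$ are distinct and
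\begin{equation}\label{coupling}
\bn=m\prod_{t,i}p(u_{t,i}).
\end{equation}

We call $(m,(N_t)_{t>t_0})$ the \emph{profile}. We write $\P'$ and $\E'$ for probability and expectation given the profile, and $\F_t$ for the $\sigma$-algebra generated by $m,N_{t_0+1},\ldots,N_t$.

A \emph{formal divisor} is a pair $\bd=(d_0,I)$, where $d_0$ is an even divisor of $m$ and $I$ is a finite nonempty set of indices $(t,i)$. Its \emph{height} is the largest $t$ occurring in $I$, and its \emph{value} is $d=d_0\prod_{\iota\in I}p(u_\iota)$. The set of formal divisors depends only on the profile. Put
$$
\varpi(\bd)=\varpi(d),\qquad\rho(\bd)=\frac{\Sg(d_0)}{\sum_{\iota\in I}e^{u_\iota}}.
$$
Summing over the formal divisors of height at most $t$, define
$$
X_t=\omega^*(m)+\sum\varpi(\bd),\qquad W_t=\sum\rho(\bd)\qquad(t_0\leq t\leq\infty),
$$
and let $W=W_\infty$. By (\ref{coupling}), we have $X_t=\omega_t^*(\bn)$ for all $t$ with probability $1-O(y^{-A})$.

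The size of these sums is controlled by
$$
Y_{t_0}=\prod_{p\leq z_{t_0}}\left(j_p+\frac{p-2}{p-1}\right),\qquad Y_t=\frac{2^{N_t}}e\,Y_{t-1}\quad(t>t_0).
$$
Every factor has mean $1$, so $Y_t$ is a martingale of mean $1$. Also,
\begin{equation}\label{Ymom}
\E Y_{t_0}^2=\prod_{p\leq z_{t_0}}\Big(1+\frac p{(p-1)^2}\Big)\ll e^{t_0},\qquad\E\Big(\frac{2^{N_t}}e\Big)^{1/2}=e^{\sqrt2-3/2}\leq e^{-1/12}.
\end{equation}
Multiplying out the Euler factors and using Mertens' theorem, we find a nonrandom number $b=b(y)\to e^\gamma$ such that
\begin{equation}\label{mass}
2^{N_{t_0+1}+\cdots+N_t}\sum_{d_0\mid m}\Sg(d_0)=be^tY_t\qquad(t\geq t_0).
\end{equation}
Consequently,
\begin{equation}\label{count}
\#\{\bd\text{ of height }t\}\ll e^tY_t,\qquad W_t-W_{t-1}\ll Y_t.
\end{equation}

Let $U=\sum_{t\geq t_0}Y_t$. For $v>0$, let $\nu(v)$ be the least $t\geq t_0$ with $Y_t\geq v$, or $\infty$ if there is none.

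\begin{lem}\label{mart}
For $v>0$ and $n\geq0$ we have
\begin{gather}
\P(\nu(v)<\infty)\leq\frac1v,\qquad\P\big(Y_t\geq v\text{ for some }t\geq\nu(v)+n\big)\ll\frac{e^{-n/12}}v,\label{m1}\\
\E\Big(\sum_tY_t\one_{Y_t<v}\Big)^2\ll v,\qquad\P(U\geq v)\ll\frac1v.\label{m2}
\end{gather}
\end{lem}

\begin{proof}
Let $\nu=\nu(v)$. Optional stopping gives $\E[Y_\nu;\nu<\infty]\leq1$, which proves the first bound. By (\ref{Ymom}), on $\{\nu<\infty\}$ we have
$$
\P(Y_{\nu+j}\geq v\mid\F_\nu)\leq(Y_\nu/v)^{1/2}e^{-j/12}\leq(Y_\nu/v)e^{-j/12}.
$$
Summing over $j\geq n$ proves the second. It follows that $G(v)=\#\{t:Y_t\geq v\}$ satisfies $\|G(v)\|_2\ll v^{-1/2}$. By Minkowski's inequality,
$$
\Big\|\sum_tY_t\one_{Y_t<v}\Big\|_2\leq\sum_{j\geq0}2^{-j}v\,\|G(2^{-j-1}v)\|_2\ll v^{1/2}.
$$
The last bound follows from the first and third by Chebyshev's inequality.
\end{proof}

Let $\Q$ be the probability measure on profiles whose restriction to $\F_t$ is $Y_t\,d\P$. Under $\Q$, the $N_t$ are independent Poisson variables of mean $2$, independent of $m$. So $\log Y_t$ is a random walk whose steps have mean $\alpha$ and variance $2(\log2)^2$. For every $t$,
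\begin{equation}\label{tilt}
\P(\nu(v)=t)\leq\Q(\nu(v)=t)/v.
\end{equation}

We single out three classes of profiles.
\begin{itemize}
\item A profile is \emph{tame} if $\tau(m)\leq y^{1/2}$, $\log m\leq e^{2t_0}$, and $N_t\leq t+T$ for all $t$.
\item It is \emph{rich} if at least $T/1000$ multiples $s$ of $20$ in $[T/25,T/10]$ satisfy $N_s\geq1$ and $N_{s+4}\geq1$.
\item It is \emph{regular} if it is tame and rich, $Y_t\leq y^{2/3}$ for all $t\leq s_0$, and
\begin{equation}\label{decay}
Y_t\leq e^{-t/20}\quad\text{for all }t>t_*.
\end{equation}
\end{itemize}

\begin{lem}\label{regular}
The profile is tame with probability $1-O(y^{-A})$, and it satisfies \eqref{decay} with probability $1-O(y^{-2})$. There is an absolute constant $c_0>0$ such that, for $y^{3/4}\leq v\leq y$,
$$
\P\big(\nu(v)<\infty\text{ and the profile is not regular}\big)\ll y^{-c_0}/v.
$$
\end{lem}

\begin{proof}
We have $\E\tau(m)^j=y^{o(1)}$ for each fixed $j$, $\E\exp(e^{-t_0}\log m)\ll1$, and $\P(N_t\geq n)\leq1/n!$. These give the first claim. By (\ref{Ymom}),
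$$
\P(Y_t>e^{-t/20})\leq e^{t/40-(t-t_0)/12},
$$
and summing over $t>t_*$ gives the second.

Let $\mathcal B\in\F_{s_0}$ be the event that the profile is not rich or that $Y_t>y^{2/3}$ for some $t\leq s_0$. There are about $0.003T$ candidates for $s$, and under $\Q$ they qualify independently with probability $(1-e^{-2})^2>1/2$. Also, $\Q(Y_{t_0}>y^{1/12})\ll e^{t_0}y^{-1/12}$ by (\ref{Ymom}), and $\alpha s_0\leq\frac12\log y$. Chernoff's inequality therefore gives $\Q(\mathcal B)\ll y^{-c_0}$ for some $c_0\in(0,1)$. By (\ref{tilt}), $\P(\nu(v)\leq s_0)\leq\Q(\mathcal B)/v$. By optional stopping after time $s_0$,
$$
\P(\mathcal B,\ s_0<\nu(v)<\infty)\leq\E[Y_{s_0};\mathcal B]/v=\Q(\mathcal B)/v.
$$
This completes the proof.
\end{proof}

\section{Correlations between divisors}\label{sec4}

We begin with an upper bound that loses only powers of $T$.

\begin{lem}\label{upper}
Fix $r\geq1$. Let the profile be tame, and let $\bd_1,\ldots,\bd_r$ be distinct formal divisors of heights $t_1,\ldots,t_r$. If $r\geq2$, assume that all $t_i\leq t_*$. Then
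$$
\E'\prod_{i=1}^r\big(\varpi(\bd_i)+\rho(\bd_i)\big)\ll\prod_{i=1}^r(t_i+T)e^{-t_i}.
$$
\end{lem}

\begin{proof}
Since $\rho(\bd_i)\ll Te^{-t_i}$, it suffices to treat products of factors $\varpi(\bd_i)$. If $r\geq2$, the probability that two of the indices involved receive the same prime is $\ll T^4/z_{t_0}\ll y^{-A}$. So we may restrict to the event that these primes are distinct.

Order the indices lexicographically, and let $\iota=(t,j)$ be the last one that occurs. Suppose that it belongs to exactly $q$ of the $\bd_i$. These have height $t$ and values $b_ip(u_\iota)$. Fix all the other points. The $b_i$ are then distinct, and $\log_2(3b_i)\ll t+T$ by tameness. By (\ref{sieve}), the average of these $q$ factors over $u_\iota$ is $\ll((t+T)e^{-t})^q$. The other factors do not involve $u_\iota$, and we repeat the argument for them.
\end{proof}

In particular, for a tame profile satisfying (\ref{decay}), the bounds (\ref{count}) give
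\begin{equation}\label{trunc}
\P'(X_\infty\neq X_{t_*})\ll\sum_{t>t_*}tY_t\ll y^{-2},\qquad W-W_{t_*}\ll y^{-2}.
\end{equation}

The next statement is the arithmetic core of the paper. The idea is that, in almost every tuple of divisors, the first one has many small prime factors that divide none of the others. We can average over these primes by means of Corollary \ref{input}.

\begin{prop}\label{corr}
Fix $r\geq1$ and $A>0$. There are $\eta=\eta(r)>0$ and a set of profiles of probability $O(y^{-A})$ outside which every tame and rich profile has the following property. If $T/2<t_1,\ldots,t_r\leq t_*$ and $f_2,\ldots,f_r\in\{\varpi,\rho\}$, then
\begin{equation}\label{correq}
\sum\Big|\E'\big(\varpi(\bd_1)-\rho(\bd_1)\big)f_2(\bd_2)\cdots f_r(\bd_r)\Big|\ll y^{-\eta}\,Y_{t_1}\cdots Y_{t_r},
\end{equation}
where the sum is over distinct formal divisors $\bd_i$ of heights $t_i$.

The bound also holds in the following two-copy form. Take an integer $s$ with $s_0\leq s<\min t_i$, and split $\{1,\ldots,r\}$ into two groups. Evaluate the $\bd_i$ of the second group using independent copies of the points $u_{t,j}$ with $t>s$, and require distinctness only within each group.
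\end{prop}

\begin{proof}
Let $A'=A+60r+55$, and let $K$ correspond to $A'$ in Corollary \ref{input}. Let $D$ run over the powers of $2$ with $T/2-2\leq\log_2D\leq21T$, so that $\log D\geq y$. Call a set $J$ of $K$ indices $(s_1,i_1),\ldots,(s_K,i_K)$ \emph{admissible for $D$} if the sets $\mathcal C_{s_j}$ lie in distinct bands at scale $D$. Write $\E_J$ for the average over the points indexed by $J$, and put
$$
\mathcal E=\sum_D\ \sum_{\bd=(d_0,I)}\ \sum_{\substack{J\subseteq I\\ \text{admissible for }D}}\E'\Big|\E_J\big(\varpi(d)-\sigma(d)\big)\one_{D<d+1\leq2D}\Big|.
$$
This is a function of the profile, and we first bound its mean.

Fix $D$ and $s_1,\ldots,s_K$. Write $d=ah$, where $a$ is the product of the primes indexed by $J$. The absolute value above is a function $F(h)$ of $h$ alone, and
$$
F(h)\ll\bigg|\sum_{\substack{a\in\mathcal A\\D<ah+1\leq2D}}\frac{\varpi(ah)-\sigma(ah)}a\bigg|.
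$$
We use the Mecke formula \cite[Theorem 4.4]{LP}, which here amounts to the identity $\E[Nf(N-1)]=\E f(N)$ for a Poisson variable $N$ of mean $1$. It shows that the expected sum over $\bd$ and $J$ equals the expected sum of $F(h)$ over all pairs $(d_0,I')$, where $I'$ may be empty and $h$ is the value of the pair. By (\ref{pnt}), the expected number of pairs with a given value $h\leq2D$ is at most $2/h$. Corollary \ref{input} now bounds the expected sum by $O(y^{-A'})$.

There are $\ll e^{21T}T^K\ll y^{55}$ choices of $D,s_1,\ldots,s_K$. By Markov's inequality, outside a set of profiles of probability $O(y^{-A})$,
\begin{equation}\label{Esmall}
\mathcal E\leq y^{-60r}\leq y^{-1}e^{-rt_*}.
\end{equation}

Now take a tame and rich profile satisfying (\ref{Esmall}). To each $s$ in the definition of richness, attach the pair of indices $\{(s,1),(s+4,1)\}$. Given a tuple with index sets $I_1,\ldots,I_r$, call a pair \emph{private} if it is contained in $I_1$ and disjoint from $I_2,\ldots,I_r$.

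Adding or deleting these indices does not affect the heights. Thus, among all tuples with the given heights, distinct or not, the pairs are private independently with probability $4^{-r}$. The proportion of tuples with fewer than $K$ private pairs is therefore
$$
\ll T^K(1-4^{-r})^{T/1000}.
$$
By Lemma \ref{upper} and (\ref{count}), their contribution to (\ref{correq}) is acceptable if $\eta$ is small enough.

Consider a tuple with at least $K$ private pairs. By tameness, the value $d_1$ of $\bd_1$ always satisfies $D<d_1+1\leq2D$ for one of our numbers $D$. For each such $D$, the bands begin below $0.022T$ and extend beyond $0.12T$ on the $\log_2$ scale. They have length $6$ and their gaps have length less than $3$, so at least one of $(s-1,s]$ and $(s+3,s+4]$ lies inside a band. Different pairs give different bands. Hence the private pairs contain a set $J$ admissible for $D$.

The factors $f_i(\bd_i)$ lie in $[0,1]$ and do not depend on the points indexed by $J$. Averaging over these points first and then summing over $D$, we get
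$$
\Big|\E'\big(\varpi(d_1)-\sigma(d_1)\big)f_2(\bd_2)\cdots f_r(\bd_r)\Big|\leq\mathcal E\leq y^{-1}\prod_{i=1}^re^{-t_i}.
$$
Moreover, $\sigma(d_1)=\rho(\bd_1)(1+O(1/y))$. This follows from (\ref{pnt}), since $\log m\leq e^{2t_0}$, $\log d_1\gg e^{T/2}$, and the $O(T^2)$ primes $p(u_\iota)$ all exceed $z_{t_0}$. By Lemma \ref{upper}, the tuple contributes $\ll y^{-1}T^r\prod e^{-t_i}$. Summing with the help of (\ref{count}) proves (\ref{correq}).

For the two-copy form, regard the copied points as having new indices. Members of different groups are then distinct, and the proof of Lemma \ref{upper} applies with at most twice as many points. The pairs $\{(s,1),(s+4,1)\}$ from the definition of richness are shared by both groups, so the rest of the argument is unchanged.
\end{proof}

\begin{cor}\label{variance}
There is an absolute constant $\eta>0$ such that the following holds for all tame and rich profiles outside a set of probability $O(y^{-A})$. If $s_0\leq s<t\leq t_*$ and $S=\sum_{s<j\leq t}Y_j$, then
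\begin{equation}\label{var}
\E'\big((X_t-X_s)-(W_t-W_s)\big)^2\ll S+y^{-\eta}S^2.
\end{equation}
\end{cor}

\begin{proof}
The off-diagonal terms are covered by (\ref{correq}) with $r=2$. On the diagonal, use $(\varpi-\rho)^2\leq(\varpi-\rho)+2\rho$, and apply (\ref{correq}) with $r=1$ and (\ref{count}).
\end{proof}

\begin{prop}\label{compare}
There is an absolute constant $c>0$ such that, uniformly for $t_0\leq t\leq\infty$,
$$
\P\big(\max(X_t,W_t)\geq y/4,\ |X_t-W_t|>y^{1-c}\big)\ll y^{-1-c}.
$$
\end{prop}

\begin{proof}
Let $c$ be small in terms of $c_0$ and $\eta$. By Lemmas \ref{mart} and \ref{regular}, we may assume that the profile is tame, satisfies (\ref{decay}), and has $U\leq y^{1+c}$. By (\ref{trunc}), it is enough to treat $t\leq t_*$ with the two thresholds halved.

Suppose first that $U<y^{1-2c}$. Then $W_t=o(y)$, so the event forces $Z=X_t-\omega^*(m)\gg y$. Lemma \ref{upper} and (\ref{count}) give $\E'(Z)_2\ll T^2U^2$. By (\ref{m2}), these profiles contribute
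$$
\ll T^2y^{-2}\,\E[U^2;U<y^{1-2c}]\ll T^2y^{-1-2c}.
$$

The remaining profiles have total probability $\ll y^{-1+2c}$, and they satisfy $\nu(y^{1-3c})<\infty$. By Lemma \ref{regular}, we may assume that they are regular and satisfy (\ref{var}). Lemma \ref{upper} then gives $\E'(X_{s_0}+W_{s_0})\ll T^2y^{2/3}$. Combining this with (\ref{var}) for $s=s_0$, we see that the conditional probability of the event is
$$
\ll T^2y^{-1/3+c}+y^{-2+2c}\big(y^{1+c}+y^{2+2c-\eta}\big)\ll y^{-3c}.
$$
The claim follows.
\end{proof}

\section{The tail}\label{sec5}

Let $\Pi$ be a Poisson process of intensity $1$ on $(0,\infty)$. For a finite nonempty set $I\subset\Pi$, put $s_I=\sum_{u\in I}e^u$, and let
$$
\Xi=\sum_I\frac1{s_I}.
$$
The sum converges almost surely, by the law of large numbers and the inequality $2<e$. Taking for $\Pi$ our process shifted by $-t_0$, we obtain from (\ref{mass}) the identity
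\begin{equation}\label{WXi}
W=bY_{t_0}\Xi,
\end{equation}
where $\Xi$ is independent of $Y_{t_0}$.

\begin{lem}\label{Xi}
The variable $\Xi$ has a density $f$ such that $f(v)\ll v^{-2}$ for all $v>0$. As $v\to\infty$,
$$
\P(\Xi>v)\sim\frac{e^{-\gamma}}{\alpha v},\qquad f(v)\sim\frac{e^{-\gamma}}{\alpha v^2}.
$$
\end{lem}

\begin{proof}
We use the following case of Goldie's implicit renewal theorem \cite[Theorem 2.3]{Gol}. Let $M>0$ be a bounded random variable with a density and with $\E M=1$, and let $R\geq0$ be independent of $M$. If $\P(R>v)-\P(MR>v)$ is absolutely integrable on $(0,\infty)$, then
$$
\lim_{v\to\infty}v\,\P(R>v)=\frac1{\E[M\log M]}\int_0^\infty\big(\P(R>v)-\P(MR>v)\big)\,dv.
$$

Let $u_1$ be the first point of $\Pi$. The other points, shifted by $-u_1$, form a copy $\Pi'$ of $\Pi$ independent of $u_1$. Let $\Xi'$ be the corresponding copy of $\Xi$. Separating the subsets that contain $u_1$ from those that do not, we get
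\begin{equation}\label{rec}
\Xi=e^{-u_1}(2\Xi'+1-\Theta),\qquad\Theta=\sum_{I\subset\Pi'}\frac1{s_I(1+s_I)}.
\end{equation}
Let $E_1(v)=\int_v^\infty e^{-w}\,dw/w$. The exponential formula for Poisson processes gives $\E\sum_Ie^{-vs_I}=e^{E_1(v)}-1$. Since $ve^{E_1(v)}\to e^{-\gamma}$ as $v\to0$,
$$
\E\Theta=\int_0^\infty(1-e^{-v})(e^{E_1(v)}-1)\,dv=\Big[v(e^{E_1(v)}-1)-e^{-v}\Big]_0^\infty=1-e^{-\gamma}.
$$
The variable $M=2e^{-u_1}$ is uniform on $(0,2)$, so $\E M=1$ and $\E[M\log M]=\alpha/2$. By (\ref{rec}), $\Xi-M\Xi'$ is integrable with mean $e^{-\gamma}/2$. By Fubini's theorem, $\P(\Xi>v)-\P(M\Xi'>v)$ is absolutely integrable, and its integral is $e^{-\gamma}/2$. Goldie's theorem with $R=\Xi'$ gives the first asymptotic formula.

By (\ref{rec}), $\Xi$ is the product of a uniform variable on $(0,1)$ and an independent positive variable. Hence it has a nonincreasing density $f$. The formula for $f$ follows from the monotone density theorem, and $vf(v)/2\leq\P(\Xi>v/2)\ll1/v$ for all $v>0$.
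\end{proof}

We have $\E Y_{t_0}=1$, and $\E[Y_{t_0};Y_{t_0}>y^{1/2}]=o(1)$ by (\ref{Ymom}). So (\ref{WXi}) and Lemma \ref{Xi} show that, uniformly for $v\geq y/4$, the density of $W$ at $v$ is
\begin{equation}\label{dens}
\E\left[\frac1{bY_{t_0}}f\Big(\frac v{bY_{t_0}}\Big);\,Y_{t_0}>0\right]=\frac{1+o(1)}{\alpha v^2}.
\end{equation}
Combining this with (\ref{delta}), (\ref{coupling}) and Proposition \ref{compare}, we obtain the local law on average over short intervals.

\begin{cor}\label{short}
Uniformly for $y\leq k\leq2y$ and $y^{1-c/2}\leq H\leq y/2$,
$$
\sum_{k-H<j\leq k}\delta_j=\frac{(1+o(1))H}{\alpha k(k-H)}.
$$
\end{cor}

For Theorem \ref{th2} we also need the tail of $\omega_t^*$. Put
$$
\Phi_t=\Phi\left(\frac{\alpha t-\log y}{(\log2)\sqrt{2T}}\right).
$$

\begin{prop}\label{gauss}
Uniformly for integers $t\geq t_0$,
$$
\P(\omega_t^*(\bn)\geq y)=\frac{\Phi_t+o(1)}{\alpha y}.
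$$
\end{prop}

\begin{proof}
By (\ref{coupling}) and Proposition \ref{compare}, it suffices to show that
\begin{equation}\label{Wt}
\P(W_t>\kappa y)=\frac{\Phi_t+o(1)}{\alpha\kappa y}
\end{equation}
for each fixed $\kappa\in(1/2,2)$. By monotonicity in $t$ and (\ref{dens}), we may assume that $2t_0\leq t\leq t_*$.

We have $\E_\Q Y_{t_0}\ll e^{t_0}$ and $\E_\Q Y_{t_0}^{-1}\leq1$, so $\log Y_{t_0}=o(\sqrt T)$ in $\Q$-probability. The walk $\log Y_j$ has positive drift under $\Q$. Reversing time, we see that $\max_{j\leq s}\log Y_j-\log Y_s$ is bounded in $\Q$-probability, uniformly in $s$. The central limit theorem now gives
\begin{equation}\label{clt}
\Q(\nu(v)\leq s)=\Phi_s+o(1)\qquad(y/T\leq v\leq y),
\end{equation}
first for $s=T+O(\sqrt T)$ and then, by monotonicity, uniformly in $s\geq t_0$.

Put $s=t-t_0$, $v=y/R$ and $\nu=\nu(v)$, where $R\leq T$ tends to infinity with $y$. If $R$ grows slowly enough, then (\ref{tilt}) and (\ref{clt}) give $\P(s<\nu\leq t)=o(1/y)$ uniformly in $t$. By Lemmas \ref{mart} and \ref{regular}, outside an event of probability $o(1/y)$ the profile is tame and
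$$
\nu\notin(s,t],\qquad\sum_jY_j\one_{Y_j<v}\leq yR^{-1/4},\qquad Y_j<v\ \text{ for all }j\geq\nu+t_0.
$$
Assume all this. If $\nu\leq s$, then $W_t=W+o(y)$ by (\ref{count}).

If $\nu>s$, then $\nu>t$ and $W_t=o(y)$. In this case, delete the points $u\leq s$ from the denominator of $\rho(\bd)$ for each $\bd$ of height greater than $s$. By (\ref{mass}), the modified terms add up to $bY_s\Xi_s$, where $\Xi_s$ is a copy of $\Xi$ independent of $\F_s$. Those of height $j$ add up to $O(Y_j)$, so the heights up to $t$ contribute $o(y)$. By tameness, each term of height greater than $t$ has changed by a factor $1+O(Te^{-t_0})$. Thus
$$
W=(1+o(1))\,bY_s\Xi_s+o(y).
$$
Since $Y_s<y/R$ when $\nu>s$, Lemma \ref{Xi} yields
$$
\P(W>\kappa y,\ \nu>s)=\frac{\E[Y_s;\nu>s]+o(1)}{\alpha\kappa y}=\frac{1-\Phi_t+o(1)}{\alpha\kappa y}.
$$
We subtract this from $\P(W>\kappa y)\sim1/(\alpha\kappa y)$. As the result holds for every fixed $\kappa$, and $W_t=W\one_{\nu\leq s}+o(y)$ outside the exceptional event, we obtain (\ref{Wt}).
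\end{proof}

\section{The local law}\label{sec6}

In this section $X=X_{t_*}$. By (\ref{delta}), (\ref{coupling}), Lemma \ref{regular} and (\ref{trunc}),
\begin{equation}\label{tv}
\sum_k|\P(X=k)-\delta_k|\ll y^{-2}.
\end{equation}
Fix $R\geq1$ and put $\nu=\nu(y/R)$. Let $\G$ be the set of regular profiles that have $\nu<\infty$ and satisfy (\ref{var}). If $\nu=\infty$, then $W\ll\sum_tY_t\one_{Y_t<y/R}$. So (\ref{m2}), Lemma \ref{regular} and Proposition \ref{compare} give
\begin{equation}\label{outside}
\P(X\geq y/2,\ \text{the profile is not in }\G)\ll\frac1{Ry}+o\Big(\frac1y\Big),
\end{equation}
with an absolute implied constant.

Let $\mu$ be the law of $X$ given the profile. Let $\chi_r$ be the uniform probability measure on $\{0,\ldots,r-1\}$, and let $\|\cdot\|$ be the norm of $\ell^1(\mathbb Z)$. Let $H$ be the power of $2$ in $[y^{1-c/2},2y^{1-c/2})$.

\begin{prop}\label{smooth}
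For fixed $R$, we have $\E\big[\|\mu-\mu*\chi_H\|;\G\big]=o(1/y)$.
\end{prop}

\begin{proof}
\emph{Step 1: locating a given scale.} Let $1\leq J\leq w\leq y^{1-c/4}$. When $\nu<\infty$, let $s$ be the first time after $\nu$ with $Y_s\leq w$, and let $s'$ be the least integer $s'\geq s$ with $N_{s'+1}\geq1$. Call the profile \emph{$(w,J)$-good} if
$$
Y_{s'}\geq w/J\qquad\text{and}\qquad\sum_{t>s}Y_t\leq wJ.
$$
We have $w/e<Y_s\leq w$ and $Y_{s'}=e^{s-s'}Y_s$. Since $s$ is a stopping time, $\P(s'-s\geq j\mid\F_s)=e^{-j}$. By (\ref{Ymom}), $(\sum_{t>s}Y_t/Y_s)^{1/2}$ has bounded mean given $\F_s$. Therefore
\begin{equation}\label{bad}
\P\big(\nu<\infty,\text{ the profile is not $(w,J)$-good}\big)\ll J^{-1/2}R/y.
\end{equation}

Take a $(w,J)$-good profile in $\G$. By regularity, $s_0<\nu<s\leq s'<t_*$. For $\nu\leq t<s$ we have $Y_s<Y_t$, so $2^{N_{t+1}}\leq e^{s-t}$. Also, $e^{\nu-s}\leq Y_s/Y_\nu\leq Ry^{-c/4}$. Using tameness for the points up to $\nu$, we obtain
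\begin{equation}\label{size}
\sum_{t\leq s'}N_te^t\ll Te^\nu+\sum_{\nu\leq t<s}(s-t)e^t\ll e^{s'}.
\end{equation}

Let $u=u_{s'+1,1}$, which is uniform on $(s',s'+1]$. With all other points fixed, regard $F=W_{t_*}-W_s$ as a function of $u$. It is a constant plus a positive linear combination of functions $1/(a+e^u)$ with $a\geq0$. Hence $F'<0$ and $|F''|\leq|F'|$. Now keep only the formal divisors that consist of $u$ and points up to $s'$. By (\ref{mass}) and (\ref{size}),
\begin{equation}\label{F}
F\gg Y_{s'}\geq w/J,\qquad|F'|\gg Y_{s'}\geq w/J.
\end{equation}

\emph{Step 2: large scales.} Fix a small $\theta>0$ in terms of $c$ and $\eta$. Let $r<H$ be a power of $2$, and take $w=r^{1+2\theta}$ and $J=r^\theta$. By duality,
$$
\|\mu*\chi_r-\mu*\chi_{2r}\|=\frac12\sup_\phi\big|\E'[\phi(X+r)-\phi(X)]\big|,
$$
where $\phi(k)=r^{-1}\sum_{0\leq j<r}\psi(k+j)$ and $\psi$ ranges over functions with $|\psi|\leq1$. We extend $\phi$ to $\mathbb R$ by linear interpolation. Then $|\phi|\leq1$, and $\phi$ is Lipschitz with constant $2/r$.

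For a $(w,J)$-good profile in $\G$, the bound (\ref{var}) allows us to replace $X$ by $X_s+F$ at a cost
$$
\ll\frac{(wJ)^{1/2}+y^{-\eta/2}wJ}r\ll r^{-\theta}.
$$
The variable $X_s$ does not depend on $u$. Put $\Psi(v)=\int_{X_s+v}^{X_s+v+r}\phi$, so that $|\Psi|\leq r$. Integrating by parts and using $|F''|\leq|F'|$ and (\ref{F}), we find
\begin{multline*}
\int_{s'}^{s'+1}\big(\phi(X_s+F(u)+r)-\phi(X_s+F(u))\big)\,du\\
=\int_{s'}^{s'+1}\frac{d\,\Psi(F(u))}{F'(u)}\ll\frac{rJ}w=r^{-\theta}.
\end{multline*}
Together with (\ref{bad}), this gives
$$
\E\big[\|\mu*\chi_r-\mu*\chi_{2r}\|;\G\big]\ll r^{-\theta/2}R/y.
$$
Summing over $r$, we see that for every power of two $r_0\leq H$,
\begin{equation}\label{large}
\E\big[\|\mu*\chi_{r_0}-\mu*\chi_H\|;\G\big]\ll r_0^{-\theta/2}R/y.
\end{equation}

\emph{Step 3: the unit scale.} Now let $w$ be large and fixed, and put $J=w^{1/2}$. Take a $(w,J)$-good profile in $\G$. By (\ref{F}) and (\ref{count}), we have $w^{1/2}\ll F\ll w^{3/2}$ for all positions of the points. Let $Z=X-X_s$, and let $\mathcal H$ be the $\sigma$-algebra generated by the points up to $s$. Let $Z^*$ be a variable which, given all the points, is Poisson with mean $F$.

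Fix $j\geq1$. All $\rho(\bd)$ occurring in $F$ are $o(1)$ uniformly, so
$$
(Z)_j-F^j=\sum\Big(\prod_{i=1}^j\varpi(\bd_i)-\prod_{i=1}^j\rho(\bd_i)\Big)+o(1),
$$
where the sum is over distinct formal divisors with heights in $(s,t_*]$. The difference of the products telescopes into $j$ terms, each containing a factor $\varpi-\rho$. The square of a conditional expectation given $\mathcal H$ is the conditional expectation of a product over two independent copies of the points beyond $s$. Hence the two-copy form of Proposition \ref{corr}, with $r=2j$, gives
\begin{equation}\label{fact}
\E'\Big(\E'\big[(Z)_j\mid\mathcal H\big]-\E'\big[(Z^*)_j\mid\mathcal H\big]\Big)^2=o(1)
\end{equation}
uniformly, outside a set of profiles of probability $O(y^{-2})$.

For any nonnegative integer-valued variable $Z$, Bonferroni's inequalities state that
$$
\bigg|\P(Z=k)-\sum_{i<n}\frac{(-1)^i}{k!\,i!}\E(Z)_{k+i}\bigg|\leq\frac{\E(Z)_{k+n}}{k!\,n!}.
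$$
We apply them to $Z$ and $Z^*$ conditionally on $\mathcal H$. Since $F\ll w^{3/2}$, we can choose $k_0$ so that $\P'(Z^*>k_0\mid\mathcal H)\leq1/w$. We can then choose $n$ so that the remainders for $Z^*$, summed over $k\leq k_0$, are at most $1/w$. Both choices depend only on $w$. Using (\ref{fact}) for $j\leq k_0+n$, we conclude that the conditional laws of $Z$ and $Z^*$ given $\mathcal H$ are at mean $\ell^1$ distance $O(1/w)+o(1)$.

A Poisson law of mean $F$ is unimodal, so its $\ell^1$ distance from its translate by $1$ is twice its largest atom. This is $\ll F^{-1/2}\ll w^{-1/4}$, and the same bound holds for mixtures of such laws. Since $X=X_s+Z$ and $X_s$ is $\mathcal H$-measurable, it follows that
$$
\sum_k|\mu(k+1)-\mu(k)|\ll w^{-1/4}+o(1).
$$
By (\ref{bad}) and the triangle inequality, for fixed $r_0$,
\begin{equation}\label{small}
\E\big[\|\mu-\mu*\chi_{r_0}\|;\G\big]\ll r_0\big(w^{-1/4}+o(1)\big)R/y.
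\end{equation}
Add (\ref{large}) and (\ref{small}) and multiply by $y$. Letting $y$, then $w$, and then $r_0$ tend to infinity proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Proposition \ref{smooth}, (\ref{tv}) and (\ref{outside}) give
$$
\sum_{y<k\leq2y}\bigg|\delta_k-\frac1H\sum_{k-H<j\leq k}\delta_j\bigg|\ll\frac1{Ry}+o\Big(\frac1y\Big),
$$
with an absolute implied constant. By Corollary \ref{short}, the inner average is $(1+o(1))/(\alpha k^2)$ uniformly. Since $R$ is arbitrary,
$$
\sum_{y<k\leq2y}\left|\delta_k-\frac1{\alpha k^2}\right|=o\Big(\frac1y\Big).
$$
Summing over dyadic intervals proves the first assertion. For each $\e>0$, the last estimate also shows that only $o(y)$ integers $k\in(y,2y]$ satisfy $|\alpha k^2\delta_k-1|>\e$. A diagonal argument gives the required set of density one.
\end{proof}

\section{The distribution of $\omega^*$ up to $x$}\label{sec7}

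Put $\ell=\log_2x$, $t_x=\lfloor\ell-\log\ell\rfloor$ and $z=z_{t_x}$, so that $\ell\leq\log x/\log z\leq e\ell$. We use the Kubilius model in the form given by Tenenbaum \cite{Ten}. The total variation distance between the $z$-smooth part of a uniformly random $n\leq x$ and that of $\bn$ is
\begin{equation}\label{kub}
\ll\ell^{-\ell}+x^{-1/2}\ll(\log x)^{-A}.
\end{equation}
The next lemma controls the divisors that this model does not see. Let $E(n)=\omega^*(n)-\omega_{t_x}^*(n)$.

\begin{lem}\label{top}
For $2\leq v\leq(\log x)^2$,
$$
\#\{n\leq x:E(n)\geq v\}\ll\frac xv\cdot\frac{(\log\ell)^2}{\sqrt\ell}.
$$
\end{lem}

\begin{proof}
We discard the $O(x/(\log x)^3)$ integers that are divisible by $2^{\lceil5\ell\rceil}$ or by the square of a prime exceeding $z$. Let $\Omega'(n)$ count the odd prime factors of $n$ with multiplicity, and put $\Delta=v\log x$. Since $\sum_{n\leq x}2^{\Omega'(n)}\ll x\log x$, there are $O(x/(v\ell))$ integers with $2^{\Omega'(n)}>\Delta\ell$.

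Next consider the $n$ with $\Delta\ell^{-7}<2^{\Omega'(n)}\leq\Delta\ell$. If $n=(p-1)g$ with $p$ given, then $\Omega'(g)$ is confined to $O(\log\ell)$ values. By Hal\'asz's inequality \cite{Hal}, each value is taken by $\ll M/\sqrt{\log_2M}$ integers $g\leq M$. So the sum of $E(n)$ over these $n$ is
$$
\ll\sum_{z<p\leq x/z}\frac{x\log\ell}{p\sqrt\ell}+\sum_{x/z<p\leq x+1}\frac xp\ll\frac{x(\log\ell)^2}{\sqrt\ell},
$$
and Markov's inequality gives an acceptable bound.

The remaining $n$ satisfy $\tau(n)\leq\Delta':=6\Delta\ell^{-6}$. We bound the sum of $(E(n))_2$ over them. Write $n=gp_1\cdots p_j$, where $g$ is $z$-smooth and the $p_i>z$ are distinct; each $n$ arises in $j!$ ways. Fix $g$ and $j$, and fix two different pairs $(d_0,I)$ and $(d_0',I')$, where $d_0,d_0'\mid g$ and $I,I'$ are nonempty subsets of $\{1,\ldots,j\}$. Put $V=\sum_{z<p\leq x}1/p=\log\ell+O(1)$. We claim that the number of $(p_1,\ldots,p_j)$ for which $n\leq x$ and both corresponding divisors are shifted primes is
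$$
\ll\frac{x\ell^2V^j}{g(\log z)^3}.
$$
If $I=I'$, sum over one $p_i$ with $i\in I$, using the first bound in (\ref{sieve}) with $r=2$. Otherwise we may assume that there is $i\in I\setminus I'$. Sum over $p_i$ using the first bound in (\ref{sieve}) with $r=1$, and then over one $p_{i'}$ with $i'\in I'$ using the second. In both cases every remaining prime contributes a factor $V$, and the claim follows.

There are at most $(2^j\tau(g))^2\leq\Delta'2^j\tau(g)$ choices of the two pairs. Hence the sum of $(E(n))_2$ is
$$
\ll\frac{x\ell^2\Delta'}{(\log z)^3}\sum_g\frac{\tau(g)}g\sum_j\frac{(2V)^j}{j!}\ll\frac{x\ell^4\Delta'}{\log z}\ll\frac{xv}\ell.
$$
Dividing by $v(v-1)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
If $y>(\log x)^2$, then $N(x,y)=o(x/y)$ by (\ref{moments}) with $k=2$, as required. Otherwise, fix $\e\in(0,1/2)$. By (\ref{kub}) and Lemma \ref{top} with $v=\e y$,
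$$
\P\big(\omega_{t_x}^*(\bn)\geq y\big)-o(1/y)\leq\frac{N(x,y)}x\leq\P\big(\omega_{t_x}^*(\bn)\geq(1-\e)y\big)+o(1/y).
$$
Apply Proposition \ref{gauss} to both sides and let $\e\to0$. This gives $N(x,y)=x(\Phi_{t_x}+o(1))/(\alpha y)$.

It remains to compare $\Phi_{t_x}$ with the value of $\Phi$ in the theorem. Along a sequence on which $T/\ell\to1$, the two arguments agree up to a factor $1+o(1)$ and a term $o(1)$. Along a sequence on which $T/\ell$ stays away from $1$, both tend to $+\infty$ or both to $-\infty$. So the two values differ by $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Put $v=(\log x)^\beta$. We use the model of Section \ref{sec3} with $y=(\log x)^\alpha$, so that $T=\ell$. Note that $\lambda>2$.

For the upper bound, fix a small $\e>0$, put $t=\lceil T\rceil$, and define $\theta>1$ by $2^\theta=\lambda$. Let $n_j$ be the $z_j$-smooth part of $n$. We have $\sum_{n\leq x}\tau(n_j)^\theta\ll xe^{(\lambda-1)j}$. So the number of $n\leq x$ with $\tau(n_j)>e^jv^{1-\e}$ for some $1\leq j\leq t$ is
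$$
\ll xv^{-\theta(1-\e)}\sum_{j\leq t}e^{(\lambda-1-\theta)j}\ll x(\log x)^{-(\lambda\log\lambda-\lambda+1)+\e\theta\beta}.
$$
Each $n\leq x$ equals the $z_t$-smooth part of $\bn$ with probability $\gg1/(x\log x)$. For a tame profile with at most $e^jv^{1-\e}$ formal divisors of each height $j\leq t$, Lemma \ref{upper} gives
$$
\E'(X_t-\omega^*(m))_r\ll(T^2v^{1-\e})^r
$$
for every fixed $r$. Hence the number of remaining $n\leq x$ with $\omega^*(n)\geq v$ is $\ll x(\log x)\big((T^2v^{-\e})^r+y^{-A}\big)$. This is negligible if $r$ and $A$ are large.

For the lower bound, fix $\lambda'>\lambda$, and put $\beta'=\lambda'\log2-1>\beta$ and $t=t_x$. Consider the event that $m$ is even, the profile is rich, and $Y_j=\exp(\beta'j+O(T^{2/3}))$ for all $t_0\leq j\leq t$. If the $N_j$ with $j\leq t$ had mean $\lambda'$, this event would have probability $1/2+o(1)$. On it, $\sum_{j\leq t}N_j=(\lambda'+o(1))T$. Changing the measure back, we see that its true probability is
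$$
\exp\big(-(\lambda'\log\lambda'-\lambda'+1+o(1))T\big).
$$
We may remove the profiles that are not tame or do not satisfy (\ref{var}). For the others, (\ref{mass}) gives
$$
W_t-W_{s_0}\gg\frac{e^tY_t-e^{s_0}Y_{s_0}}{Te^t}=e^{(\beta'+o(1))T},
$$
while $\sum_{j\leq t}Y_j=e^{(\beta'+o(1))T}$. By (\ref{var}) and Chebyshev's inequality, $\P'(X_t\geq v)=1-o(1)$. We apply (\ref{coupling}) and (\ref{kub}), and let $\lambda'$ decrease to $\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ding} Y. Ding, \emph{On a conjecture of M. R. Murty and V. K. Murty}, Canad. Math. Bull. \textbf{66} (2023), 679--681.

\bibitem{DF} Y. Ding and S. Fan, \emph{Conditional asymptotic formulae for the moments of the shifted prime-divisor function}, arXiv:2612.32522.

\bibitem{EW} P. Erd\H os and S. S. Wagstaff, Jr., \emph{The fractional parts of the Bernoulli numbers}, Illinois J. Math. \textbf{24} (1980), 104--112.

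\bibitem{FP} K. Fan and C. Pomerance, \emph{Shifted-prime divisors}, arXiv:2401.10427.

\bibitem{Gab} M. R. Gabdullin, \emph{Moments of the shifted prime divisor function}, arXiv:2505.24050.

\bibitem{Gol} C. M. Goldie, \emph{Implicit renewal theory and tails of solutions of random equations}, Ann. Appl. Probab. \textbf{1} (1991), 126--166.

\bibitem{Hal} G. Hal\'asz, \emph{On the distribution of additive arithmetic functions}, Acta Arith. \textbf{27} (1975), 143--152.

\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem{Hug} S. D. Hughes, \emph{Two-point Chowla and multiplicative functions at shifted primes}, arXiv:2612.15815.

\bibitem{Kes} H. Kesten, \emph{Random difference equations and renewal theory for products of random matrices}, Acta Math. \textbf{131} (1973), 207--248.

\bibitem{Kit} S. Kittle, \emph{Absolutely continuous self-similar measures with exponential separation}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{57} (2024).

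\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem{LWW} G. L\"u, Z. Wang and J. Wu, \emph{On the Hardy--Littlewood--Chowla conjecture}, arXiv:2610.20242.

\bibitem{MM} M. R. Murty and V. K. Murty, \emph{A variant of the Hardy--Ramanujan theorem}, Hardy-Ramanujan J. \textbf{44} (2021), 32--40.

\bibitem{OAI} OpenAI, \emph{The Poisson--Dirichlet law for prime predecessors}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Pr} K. Prachar, \emph{\"Uber die Anzahl der Teiler einer nat\"urlichen Zahl, welche die Form $p-1$ haben}, Monatsh. Math. \textbf{59} (1955), 91--97.

\bibitem{Ten} G. Tenenbaum, \emph{Crible d'\'Eratosth\`ene et mod\`ele de Kubilius}, in: Number Theory in Progress, Vol. 2, de Gruyter, 1999, 1099--1129.

\bibitem{Var} P. P. Varj\'u, \emph{Absolute continuity of Bernoulli convolutions for algebraic parameters}, J. Amer. Math. Soc. \textbf{32} (2019), 351--397.

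\end{thebibliography}

\end{document}
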